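\documentclass{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\avg}[1]{\big\langle #1\big\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Non-vanishing in Galois orbits without Roth's theorem]
{Non-vanishing of Dirichlet $L$-functions in Galois orbits without Roth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan, Mili\'cevi\'c and Ngo showed that $L(\half,\chi)\neq0$ for asymptotically at least one third of the characters in each Galois orbit of primitive characters modulo a high power of a fixed odd prime. Their argument rests on the $p$-adic Roth theorem. We give a short and self-contained proof in which that theorem is replaced by a telescoping sum. The proof is effective, and it also gives their theorem on thin orbits with the same proportion.
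\end{abstract}

\maketitle

\section{Introduction}

No Dirichlet $L$-function is expected to vanish at $s=\half$. The usual way to approach this conjecture in a family is to multiply the central values by a short Dirichlet polynomial, a ``mollifier'', and to compare the first two moments of the product. For the primitive characters to a large modulus, a positive proportion of non-vanishing goes back to Balasubramanian and Murty \cite{BM}. Iwaniec and Sarnak \cite{IS} reached the proportion $\frac13$, and Bui \cite{Bui} raised it to about $34\%$.

This family has a natural arithmetic partition. If $\xi$ is a root of unity of order $\phi(q)$, then $\mathrm{Gal}(\mathbb{Q}(\xi)/\mathbb{Q})$ permutes the primitive characters modulo $q$ by acting on their values, and the orbit of $\chi$ is
\[
\cO=\{\chi^\nu:\ (\nu,\phi(q))=1\}.
\]
For an odd prime power $q$, this is the set of characters having the same order as $\chi$. Khan, Mili\'cevi\'c and Ngo \cite[Theorem 1.1]{KMN} found that the proportion $\frac13$ persists in every such orbit. Our purpose is to give a simpler proof of their theorem, which also makes the threshold $k_0$ below computable.

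\begin{theorem}\label{mainthm}
Fix an odd prime $p$ and $\delta>0$. There is an effectively computable $k_0=k_0(p,\delta)$ such that, for $k\ge k_0$, every Galois orbit $\cO$ of primitive characters modulo $q=p^k$ satisfies
\[
\frac{1}{|\cO|}\sum_{\substack{\chi\in\cO\\ L(\half,\chi)\neq0}}1\ \ge\ \frac13-\delta .
\]
\end{theorem}

\bigskip

As in \cite{IS} and \cite{KMN}, we compute two mollified moments. Averaging over $\cO$ leaves off-diagonal terms, of size about $(ab)^{-1/2}$, indexed by the solutions of
\begin{equation}\label{congruence}
a^{p-1}\equiv b^{p-1}\bmod Q,\qquad a\ne b,\qquad p\nmid ab,
\end{equation}
where $Q=p^{k-1}$ and $ab$ may be almost as large as $Q^2$. In \cite{KMN} these terms are controlled by showing that a box of side nearly $Q^{1/2}$ holds a bounded number of solutions with $a\not\equiv\pm b$. This requires \eqref{congruence} to have no small solutions, which is where Ridout's $p$-adic form of Roth's theorem \cite{Rid} comes in, and with it the ineffectivity.

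Small solutions, however, do no harm. A solution and all of its multiples contribute $O((ab)^{-1/2}\log Q)$ together. The trivial inequality $(ab)^{p-1}>Q$ makes this smaller than a negative power of $Q$, and any power is enough. We therefore sum over reduced fractions $a/b$. Those lying in one residue class modulo $Q$ are well spaced, so much so that the weight of each is controlled by the gap to the next, and the sum telescopes. This is Lemma~\ref{spacing}. It bounds the off-diagonal terms of both moments, with no separation of $a\equiv\pm b$ and no cases according to the sizes of $a$ and $b$.

For the main terms, \cite{KMN} refers to the optimization carried out in \cite{IS}. Only an upper bound for one mollifier is needed, and we prove it in Lemma~\ref{selberg} from the lower bound for the harmonic sum. Apart from elementary estimates and standard properties of $\Gamma(s)$ and $\zeta(s)$, the only results we quote are the functional equation of $L(s,\chi)$ and the P\'olya--Vinogradov inequality.

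\bigskip

The individual tools are known. The trivial lower bound for solutions of \eqref{congruence} was used, with $b=1$, by Rohrlich \cite{Roh}, and again in \cite{KMN} for the first moment. The spacing of reduced fractions underlies the familiar bounds for primitive points of a planar lattice (see Heath-Brown \cite{HB}). It appears in work on Galois averages of twisted modular $L$-functions by Pa\c{s}ol and \c{T}urca\c{s} \cite[proof of Lemma 9]{PT}. The closest precedent for our off-diagonal estimate is due to Munsch and Shparlinski \cite[Section 4]{MS}. They combine lower bounds for small solutions with a count of coprime solutions due to Cilleruelo and Garaev, and obtain a proportion $\gg1/\phi(d)$ of non-vanishing in subgroups of small index $d$ of the characters to a prime modulus. Our mollifier coefficients and their diagonalization are those of Selberg's sieve \cite{Sel}, and the bound they give is the one found in \cite{IS}. The treatment of the diagonal terms follows \cite{IS} and \cite{KMN}.

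For the orbits considered here, Khan, Lei and Mili\'cevi\'c \cite{KLM} obtained an effective second moment when $p=3,5,7$. With the trivial mollifier, Propositions~\ref{first} and \ref{second} below evaluate the first two moments for every odd $p$, with the effective error term $O(q^{-1/(2p-2)+\epsilon})$. For $p>3$ this is weaker than the ineffective $O(q^{-1/4+\epsilon})$ of \cite[Theorem 1.2]{KMN}. We do not reprove that error term, which has no effect on the proportion of non-vanishing.

\bigskip

The argument applies equally to the thin orbits introduced in \cite{KMN}. For $1\le\kappa\le k-1$, these are the orbits of primitive characters under $\mathrm{Gal}(\mathbb{Q}(\xi)/\mathbb{Q}(\xi^{p^\kappa}))$, that is, the sets
\[
\cO_\kappa=\{\chi^\nu:\ (\nu,\phi(q))=1,\ \ \nu\equiv1\bmod (p-1)p^{k-1-\kappa}\}.
\]
We obtain the following effective form of \cite[Theorem 1.3]{KMN}.

\begin{theorem}\label{thinthm}
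Theorem~\ref{mainthm} remains true, uniformly for $k/2<\kappa\le k-1$, with any thin orbit $\cO_\kappa$ in place of $\cO$ and with
\[
c_\kappa=\frac{\kappa/k-1/2}{\kappa/k+1/2}
\]
in place of $\frac13$.
\end{theorem}

\section{Preliminaries}

\subsection*{Notation}
We fix an odd prime $p$ and $0<\delta<\half$, and we write
\[
q=p^k,\qquad Q=p^\kappa\quad(1\le\kappa\le k-1),\qquad \rho=1-\frac1p .
\]
From now on $\cO$ is either a full Galois orbit, in which case we set $\kappa=k-1$, or a thin orbit $\cO_\kappa$. The average of $f(\chi)$ over $\cO$ is written $\langle f(\chi)\rangle$. The exponents $\nu$ above are odd, so there is a single $\iota\in\{0,1\}$ with $\chi(-1)=(-1)^\iota$ for all $\chi\in\cO$.

\emph{The variables $a,b,d,g,\ell,m,n,r$, with or without subscripts, always run over positive integers not divisible by $p$}, and $\ell$ is always prime. The number $\epsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $p$, $\delta$ and $\epsilon$, and $o(1)$ refers to $k\to\infty$. All estimates are effective, and uniform in $\kappa$ and $\cO$.

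\subsection{Approximate functional equations}
For $x>0$ put
\[
V(x)=\frac1{2\pi i}\int_{(1)}\gamma(s)x^{-s}\frac{ds}{s},
\qquad
\gamma(s)=\pi^{-s}\,\frac{\Gamma(\frac14+\frac{\iota+s}2)^2}{\Gamma(\frac14+\frac\iota2)^2}.
\]
The function $\gamma(s)$ is holomorphic for $\Re s>-\half$ and decays exponentially in vertical strips. Moving the contour to $\Re s=A$ gives
\begin{equation}\label{Vbound}
V(x)\ll_A x^{-A}\qquad\text{for every }A>0 .
\end{equation}
The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{afe}
For $\chi\in\cO$ and $N,T\ge1$,
\begin{align}
\label{afe1} L(\thalf,\chi)&=\sum_{n\le N}\frac{\chi(n)}{\sqrt n}+O\big(\sqrt{q/N}\,\log q\big),\\
\label{afe2} |L(\thalf,\chi)|^2&=2\sum_{n_1,n_2}\frac{\chi(n_1)\overline\chi(n_2)}{\sqrt{n_1n_2}}V\Big(\frac{n_1n_2}{q}\Big),\\
\label{rsum} 2\sum_r\frac1rV\Big(\frac{r^2}{T}\Big)&=\rho(\log T+C)+O(T^{-1/4}),
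\end{align}
where $C$ is a real constant depending only on $p$ and $\iota$.
\end{lemma}

\begin{proof}
By the P\'olya--Vinogradov inequality \cite[Chapter 23]{Dav}, the sum of $\chi$ over any interval is $O(\sqrt q\log q)$. Partial summation then gives \eqref{afe1}.

By the functional equation \cite[Chapter 9]{Dav}, the function
\[
F(s)=q^s\gamma(s)L(\thalf+s,\chi)L(\thalf+s,\overline\chi)
\]
is entire and even, and it decays rapidly in vertical strips. Shifting from $\Re s=1$ to $\Re s=-1$ therefore shows that $F(0)=\frac{2}{2\pi i}\int_{(1)}F(s)\frac{ds}{s}$. Expanding the two Dirichlet series gives \eqref{afe2}.

The left side of \eqref{rsum} equals
\[
\frac1{2\pi i}\int_{(1)}2\gamma(s)(1-p^{-1-2s})\zeta(1+2s)\,T^s\frac{ds}s .
\]
Near $s=0$ the integrand is $\rho\,T^s(s^{-2}+Cs^{-1}+\cdots)$, which defines $C$. Moving the contour to $\Re s=-\frac14$ gives \eqref{rsum}.
\end{proof}

\subsection{Character averages}
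We need to know only where the averages over $\cO$ are supported (compare \cite[Lemmas 2.3 and 3.1]{KMN}).

\begin{lemma}\label{orth}
If $\avg{\chi(a)\overline\chi(b)}\ne0$, then $a^{p-1}\equiv b^{p-1}\bmod Q$.
\end{lemma}

\begin{proof}
The characters modulo $q$ form a cyclic group of order $(p-1)p^{k-1}$, and the imprimitive ones form its subgroup of index $p$. The order of any $\chi\in\cO$ is thus divisible by $p^{k-1}$, and so $\chi^{(p-1)q/Q}$ generates the subgroup of order $Q/p$. This subgroup contains $\eta^{p-1}$ for every character $\eta$ modulo $Q$. Hence $\chi\eta^{p-1}=\chi^\nu$ for some $\nu\equiv1\bmod(p-1)q/Q$. As $p\mid q/Q$, such a $\nu$ is prime to $\phi(q)$, and $\chi^\nu\in\cO$.

Multiplication by $\eta^{p-1}$ therefore permutes $\cO$. If the average is not zero, it follows that $\eta(a^{p-1})=\eta(b^{p-1})$ for every $\eta$ modulo $Q$, which is the assertion.
\end{proof}

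\subsection{Mollifiers}\label{mollifiers}
Set
\[
\theta=\frac\kappa k-\half-\delta,\qquad D=q^\theta=Qq^{-\half-\delta},\qquad \Delta=Q^{-1/(2p-2)}+q^{-\delta/2},
\]
and assume that $\theta>0$. Then $Q>q^{1/2}$, so that $q^\epsilon\Delta=o(1)$ for small $\epsilon$. Let
\[
M(\chi)=\sum_{m\le D}\frac{\lambda_m\chi(m)}{\sqrt m},
\]
where the $\lambda_m$ are real, $\lambda_1=1$ and $|\lambda_m|\le m/\phi(m)\ll m^\epsilon$. The following two estimates are proved in Section~\ref{proofs}.

\begin{proposition}\label{first}
The first mollified moment satisfies
\[
\avg{L(\thalf,\chi)M(\chi)}=1+O(q^\epsilon\Delta).
\]
\end{proposition}

\begin{proposition}\label{second}
The second mollified moment satisfies
\[
\avg{|L(\thalf,\chi)M(\chi)|^2}=S+O(q^\epsilon\Delta),
\]
where, with $(m_1,m_2)$ and $[m_1,m_2]$ denoting the gcd and the lcm,
\[
S=\rho\sum_{m_1,m_2\le D}\frac{\lambda_{m_1}\lambda_{m_2}}{[m_1,m_2]}\Big(\log\frac{q(m_1,m_2)^2}{m_1m_2}+C\Big).
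\]
\end{proposition}

We apply them with Selberg's weights. Write
\[
h(d)=\frac{\mu^2(d)}{\phi(d)},\qquad G(x)=\sum_{d\le x}h(d),\qquad G=G(D).
\]
Let $y_d=\mu(d)/(G\phi(d))$ for $d\le D$, and $y_d=0$ for $d>D$. Define $\lambda_m$ by the first of the relations
\begin{equation}\label{weights}
\frac{\lambda_m}m=\sum_n\mu(n)y_{mn},\qquad\qquad \sum_{m\equiv0\bmod d}\frac{\lambda_m}m=y_d;
\end{equation}
the second follows by M\"obius inversion. Then $\lambda_m$ is supported on squarefree $m\le D$, and $\lambda_1=1$. Also $|\lambda_m|\le m/\phi(m)$, because $\phi(mn)\ge\phi(m)\phi(n)$.

\begin{lemma}\label{selberg}
For the weights \eqref{weights}, we have $S\le1+(1+o(1))/\theta$.
\end{lemma}

\begin{proof}
Since $1/[m_1,m_2]=(m_1m_2)^{-1}\sum_{d\mid(m_1,m_2)}\phi(d)$, we have
\[
\sum_{m_1,m_2}\frac{\lambda_{m_1}\lambda_{m_2}}{[m_1,m_2]}=\sum_d\phi(d)y_d^2=\frac1G .
\]
For squarefree $m_1$, the logarithm of $m_1/(m_1,m_2)$ is the sum of $\log\ell$ over the primes with $\ell\mid m_1$ and $\ell\nmid m_2$. The same expansion therefore gives
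\begin{align*}
\sum_{m_1,m_2}\frac{\lambda_{m_1}\lambda_{m_2}}{[m_1,m_2]}\log\frac{m_1}{(m_1,m_2)}
&=\sum_\ell\log\ell\sum_{d:\ \ell\nmid d}\phi(d)\,y_{d\ell}\,(y_d-y_{d\ell})\\
&=-\frac1{G^2}\sum_{n\le D}h(n)\sum_{\ell\mid n}\frac{\ell\log\ell}{\ell-1}.
\end{align*}
Here we put $n=d\ell$ and used that $y_d-y_{d\ell}=-\ell y_{d\ell}$ whenever $y_{d\ell}\ne0$. Replacing the last sum over $\ell$ by $\log n$ changes the result by at most $G^{-1}\sum_\ell(\ell-1)^{-2}\log\ell\ll G^{-1}$. By the symmetry between $m_1$ and $m_2$, we conclude that
\begin{equation}\label{Sformula}
S=\frac{\rho}{G}\big(\log q+O(1)\big)+\frac{2\rho}{G^2}\sum_{n\le D}h(n)\log n .
\end{equation}

For squarefree $d$, the number $h(d)$ is the sum of the reciprocals of the integers with radical $d$. Since $\rho^{-1}=1+p^{-1}+p^{-2}+\cdots$, we obtain the classical inequality
\[
\rho^{-1}G(x)\ge1+\frac12+\dots+\frac1{\lfloor x\rfloor}\ge\log x\qquad(x\ge1).
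\]
Thus $\rho/G\le1/\log D$, and the first term of \eqref{Sformula} is at most $(1+o(1))/\theta$. With $u=\rho G^{-1}\log D$, partial summation shows that the second term is
\[
\frac{2\rho}{G^2}\Big(G\log D-\int_1^DG(x)\frac{dx}x\Big)\le2u-u^2\le1.\qedhere
\]
\end{proof}

By the Cauchy--Schwarz inequality, Propositions~\ref{first} and \ref{second}, and Lemma~\ref{selberg},
\begin{equation}\label{proportion}
\frac1{|\cO|}\sum_{\substack{\chi\in\cO\\ L(\half,\chi)\ne0}}1
\ \ge\ \frac{\big|\avg{L(\thalf,\chi)M(\chi)}\big|^2}{\avg{|L(\thalf,\chi)M(\chi)|^2}}
\ \ge\ \frac\theta{1+\theta}-o(1).
\end{equation}
For a full orbit $\theta=\half-\frac1k-\delta$, and the right side tends to $\frac{1-2\delta}{3-2\delta}>\frac13-\delta$. This reduces Theorem~\ref{mainthm} to the two propositions.

\subsection{Spacing of fractions}
All off-diagonal terms will be bounded by the sum
\[
E(X)=\sum_{\substack{ab\le X,\ a\ne b\\ a^{p-1}\equiv b^{p-1}\bmod Q}}\frac1{\sqrt{ab}} .
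\]

\begin{lemma}\label{spacing}
For $X\ge2$,
\[
E(X)\ll\Big(Q^{-1/(2p-2)}+\frac{\sqrt X}{Q}\Big)\log^2X .
\]
In particular, $E(Q^2q^{-\delta})\ll q^\epsilon\Delta$.
\end{lemma}

\begin{proof}
Dividing $a$ and $b$ by $g=(a,b)$ preserves the conditions of summation, as $p\nmid g$. At the cost of a factor $\sum_{g\le X}1/g\ll\log X$, we may thus restrict to coprime pairs. Sort these into classes according to the residue of $ab^{-1}$ modulo $Q$ and the dyadic interval $[R,2R)$ that contains the real number $a/b$. There are $p-1$ possible residues, since $(\mathbb{Z}/Q\mathbb{Z})^\times$ is cyclic, and $O(\log X)$ intervals, since $1/X\le a/b\le X$. It suffices to show that each class contributes at most $Q^{-1/(2p-2)}+\sqrt X/Q$.

List the fractions $x_j=a_j/b_j$ of one class as $R\le x_1<\dots<x_J<2R$. They are distinct because they are reduced. For $j<J$, the integer $a_{j+1}b_j-a_jb_{j+1}$ is a positive multiple of $Q$. As $b_j^2\le a_jb_j/R$ and $b_{j+1}^2\le X/R$, we get
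\[
Q\le b_jb_{j+1}(x_{j+1}-x_j)\le\sqrt{a_jb_j}\,\sqrt X\ \frac{x_{j+1}-x_j}R .
\]
Consequently
\[
\sum_{j<J}\frac1{\sqrt{a_jb_j}}\le\frac{\sqrt X}Q\sum_{j<J}\frac{x_{j+1}-x_j}R\le\frac{\sqrt X}Q .
\]
The one remaining term is at most $Q^{-1/(2p-2)}$, because
\[
Q\le\big|a_J^{p-1}-b_J^{p-1}\big|<(a_Jb_J)^{p-1}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Proposition \ref{first}}
Take $N=Dq^{1+\delta}$ in \eqref{afe1}. Since $M(\chi)\ll q^\epsilon\sqrt D$,
\[
\avg{L(\thalf,\chi)M(\chi)}=\sum_{m\le D}\sum_{n\le N}\frac{\lambda_m}{\sqrt{mn}}\avg{\chi(mn)}+O(q^{-\delta/2+\epsilon}).
\]
The term $m=n=1$ equals $1$. In every other term, $a=mn$ satisfies $1<a\le DN=Q^2q^{-\delta}$, and each $a$ arises $O(q^\epsilon)$ times by the divisor bound. By Lemma~\ref{orth} with $b=1$ and Lemma~\ref{spacing}, these terms contribute
\[
\ll q^\epsilon E(Q^2q^{-\delta})\ll q^\epsilon\Delta ,
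\]
as required. \qed

\subsection{Proof of Proposition \ref{second}}
Multiplying \eqref{afe2} by $|M(\chi)|^2$ and averaging, we obtain
\[
\avg{|L(\thalf,\chi)M(\chi)|^2}
=2\sum_{m_1,m_2\le D}\ \sum_{n_1,n_2}\frac{\lambda_{m_1}\lambda_{m_2}}{\sqrt{ab}}\,V\Big(\frac{n_1n_2}q\Big)\avg{\chi(a)\overline\chi(b)},
\]
where $a=m_1n_1$ and $b=m_2n_2$.

\subsubsection*{\bf The diagonal}
The terms with $a=b$ are parametrized by $a=b=r[m_1,m_2]$. For these the character average is $1$, and $n_1n_2/q=r^2/T$ with
\[
T=\frac{q(m_1,m_2)^2}{m_1m_2}\ge\frac q{D^2}\ge q^{2\delta}.
\]
By \eqref{rsum}, their sum is
\[
\sum_{m_1,m_2\le D}\frac{\lambda_{m_1}\lambda_{m_2}}{[m_1,m_2]}\Big(\rho(\log T+C)+O(q^{-\delta/2})\Big)=S+O(q^{-\delta/2+\epsilon}),
\]
where we used $\sum_{m_1,m_2\le D}1/[m_1,m_2]\le(\sum_{n\le D}1/n)^3\ll\log^3q$.

\subsubsection*{\bf The off-diagonal}
Now let $a\ne b$. By \eqref{Vbound} with $A$ large in terms of $\delta$, the terms with $n_1n_2>q^{1+\delta}$ contribute $O(q^{-1})$. In the other terms $ab\le D^2q^{1+\delta}=Q^2q^{-\delta}$, and $V(n_1n_2/q)\ll q^\epsilon$ by \eqref{Vbound} with $A=\epsilon$. Each pair $a,b$ arises $O(q^\epsilon)$ times. By Lemmas~\ref{orth} and \ref{spacing}, the contribution is again
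\[
\ll q^\epsilon E(Q^2q^{-\delta})\ll q^\epsilon\Delta .
\]
This proves Proposition~\ref{second}, and with it Theorem~\ref{mainthm}. \qed

\subsection{The case of thin orbits}
Let $\theta_0=\kappa/k-\half>0$, so that $c_\kappa=\theta_0/(1+\theta_0)$. If $\theta_0\le\delta$, then $c_\kappa\le\delta$ and there is nothing to prove. Otherwise $\theta=\theta_0-\delta$ is positive, and \eqref{proportion} applies to $\cO_\kappa$. The function $x/(1+x)$ has derivative at most $1$ for $x\ge0$, so the proportion of non-vanishing is at least $c_\kappa-\delta-o(1)$, uniformly in $\kappa$. Replacing $\delta$ by $\delta/2$ gives Theorem~\ref{thinthm}. \qed

\end{document}
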